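\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{maincor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\gtop}{g_4^{\mathrm{top}}}
\newcommand{\ghr}{g_{\mathrm{hr}}}

\title{One stabilization and the homotopy-ribbon genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 1$ we construct a knot which bounds a smooth null-homologous disk in a punctured $S^2\times S^2$ and whose topological homotopy-ribbon genus is exactly $n$. The homotopy-ribbon genus is therefore not bounded by any function of the stabilizing number. The lower bound applies to every locally flat surface in the 4-ball with semisimple rational Alexander module. It comes from an $L^2$-signature associated to a Heisenberg extension of a metabelian representation.

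We do not settle the corresponding problem for arbitrary locally flat surfaces. We do show that either the topological slice genus is unbounded on knots of stabilizing number one, or the homotopy-ribbon genus is unbounded on knots of bounded topological slice genus.
\end{abstract}

\maketitle

\section{Introduction}

A knot that bounds no disk in the 4-ball can be helped in two ways: by adding handles to the disk, or by adding copies of $S^2\times S^2$ to the ball. The cost of the first is the topological slice genus $\gtop(K)$. The cost of the second is the \emph{stabilizing number} $\sn(K)$, the least $m$ for which $K$ bounds a locally flat null-homologous disk in $B^4\#m(S^2\times S^2)$. It is finite exactly when the Arf invariant of $K$ vanishes \cite{Sch}.

Conway and Nagel proved that $\sn(K)\leq \gtop(K)$ for such knots, and used Casson--Gordon invariants to show that the inequality can be strict \cite{CN}. Cochran and Harvey compared the closely related slice and homology metrics on the concordance group \cite{CH}. This leaves the problem of a bound in the other direction:
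\begin{quote}
\emph{Is the genus needed in the 4-ball bounded by a function of the stabilizing number?}
\end{quote}

For smooth surfaces the answer is no. Taking $(p,1)$-cables does not increase the number of stabilizations needed, while it can make $\tau$ arbitrarily large \cite{Hom}. That argument has no locally flat counterpart, since the $(p,1)$-cables of a fixed knot have bounded topological slice genus \cite{FMP}. To our knowledge the problem is open for locally flat surfaces.

We solve it for homotopy-ribbon surfaces. A \emph{slice surface} for $K$ is a compact, connected, oriented, locally flat surface $F\subset B^4$ with boundary $K$. It is \emph{homotopy-ribbon} if $\pi_1(S^3\setminus K)\to\pi_1(B^4\setminus F)$ is onto. Ribbon surfaces are examples, as are surfaces whose complement has infinite cyclic fundamental group. Write $\ghr(K)$ for the least genus of a homotopy-ribbon surface.

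Our main result constrains every slice surface. Let $\Lambda=\Q[t^{\pm1}]$ and $\Phi=t^2-t+1$. Write the rational Alexander module of $B^4\setminus F$ as a sum of primary cyclic modules, and let $\nu(F)$ be the number of summands $\Lambda/(\Phi^j)$ with $j\geq2$.

\begin{thm}\label{thm:main}
For every $n\geq1$ there is a knot $K_n\subset S^3$ with the following properties.
\begin{enumerate}
\item $K_n$ bounds a smooth null-homologous disk in $B^4\#(S^2\times S^2)$, and the knot group surjects onto the group of the disk.
\item Every slice surface $F$ for $K_n$ satisfies
\[ g(F)+\nu(F)\geq n. \]
\item $K_n$ has a slice surface of genus $n$ whose complement has fundamental group $\Z$.
\item $K_n$ is not topologically slice.
\end{enumerate}
\end{thm}

The knot $K_n$ is a satellite, obtained from a ribbon knot by infection along a curve $\eta$. A single stabilization undoes such an infection, however complicated $\eta$ may be. The lower bound takes three steps.

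First, if the companion has large signatures and $F$ has small genus, then $\eta$ must die in every quotient of the group of $F$ that belongs to a suitable class of solvable groups.

Second, we choose $\eta$ so that it rarely dies. The second homology of the exterior of $F$ is generated by tori containing a meridian. As a result, metabelian representations lift to a Heisenberg extension, \emph{whatever the genus of $F$}. Under such a lift, $\eta$ goes to a sum of squares in the center. So $\eta$ can die only if each of these representations is trivial on the entire Alexander module of the knot.

Third, duality shows that much of that module survives when the genus is small. The only way to reconcile this with the second step is for $\nu(F)$ to be large.

\subsection{Applications}

The Alexander module of a homotopy-ribbon surface is a quotient of that of its boundary. For $K_n$ this forces $\nu(F)=0$.

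\begin{maincor}\label{cor:hr}
For every $n\geq1$ we have $\sn(K_n)=1$ and $\ghr(K_n)=n$.
\end{maincor}

For smooth surfaces, $\nu$ is controlled by Morse theory.

\begin{maincor}\label{cor:max}
If $F$ is a smooth slice surface for $K_n$ on which the radial function is Morse, then this function has at least $n-g(F)$ interior local maxima.
\end{maincor}

We have not determined $\gtop(K_n)$, which lies between $1$ and $n$, so our result falls short of the problem for arbitrary surfaces. It does imply the following alternative.

\begin{maincor}\label{cor:alt}
At least one of the following holds.
\begin{enumerate}
\item[(a)] The function $\gtop$ is unbounded on knots with $\sn=1$.
\item[(b)] There is a constant $c$ such that $\ghr$ is unbounded on knots with $\gtop\leq c$.
\end{enumerate}
\end{maincor}

\subsection{Related work}

The use of $L^2$-signatures to detect infection along curves in the derived series is due to Cochran, Orr and Teichner \cite{COT,COT2}; see also \cite{CHL}. Cha applied these signatures to minimal genus problems \cite{Cha}. Cha, Miller and Powell used them to find 2-solvable knots of large slice genus \cite{CMP}. Our first step follows this line of work, and our third is a standard duality argument. The role of meridional tori in the second homology of surface-knot groups goes back to Simon \cite{Simon}. What we add is the second step, which uses those tori to tell a handle on the surface apart from a copy of $S^2\times S^2$.

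\subsection{Outline}

Section 2 collects facts about surface exteriors and $\rho$-invariants. Section 3 constructs $K_n$ and proves the upper bounds. Section 4 constructs the Heisenberg representations, and Section 5 proves the lower bounds. Section 6 contains the proofs of the corollaries.

\section{Background}

\subsection{Exteriors of slice surfaces}\label{sec:ext}

For a knot $K$, write $E_K$ for its exterior, $\pi_K$ for its group and $A(K)=H_1(E_K;\Lambda)$ for its rational Alexander module. Primes denote derived subgroups.

Let $F$ be a slice surface of genus $g$. It has a tubular neighborhood $F\times D^2$ \cite[Section 9.3]{FQ}. Let $X$ be the exterior of this neighborhood, and let $G=\pi_1(X)$. Then
\[ \partial X= M_g(K):=E_K\cup (F\times S^1), \]
where $\partial F\times\{\mathrm{pt}\}$ is glued to the zero-framed longitude and $\{\mathrm{pt}\}\times S^1$ to the meridian $\mu$. The closed manifold $M_g(K)$ depends only on $K$ and $g$.

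The Mayer--Vietoris sequence of $B^4=X\cup(F\times D^2)$ gives the following facts.
\begin{itemize}
\item $H_1(X;\Z)\cong\Z$ is generated by $\mu$, $H_3(X;\Z)=0$, and $\chi(X)=2g$.
\item $H_2(X;\Z)$ is generated by the tori $a\times S^1\subset\partial X$, for closed curves $a\subset F$.
\end{itemize}
In particular $X$ has signature zero.

The Alexander module of $F$ is $A(F)=H_1(X;\Lambda)=(G'/G'')\otimes\Q$, with $t$ acting as conjugation by $\mu$. It is finitely generated, and $t-1$ acts surjectively because $H_1(X;\Z)\cong\Z$. Hence it is a torsion module.

\subsection{Von Neumann $\rho$-invariants}

A closed oriented 3-manifold $M$ and a homomorphism $\psi\colon\pi_1(M)\to\Gamma$ have an invariant $\rho(M,\psi)\in\mathbb R$. We use three properties; see \cite[Section 5]{COT} and \cite{COT2,Cha}.
\begin{enumerate}
\item[(R1)] If $(M,\psi)$ bounds a compact oriented topological 4-manifold over $\Gamma$, then $\rho(M,\psi)$ is the $L^2$-signature of that manifold minus its ordinary signature.
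\item[(R2)] Let $M_0(J)$ be zero surgery on a knot $J$. If $\psi$ has infinite cyclic image, then $\rho(M_0(J),\psi)=\rho_0(J)$, the average of the Tristram--Levine signatures of $J$.
\item[(R3)] (Cheeger--Gromov \cite{CG}) For each $M$ there is a constant $C(M)$ such that $|\rho(M,\psi)|\leq C(M)$ for all $\Gamma$ and $\psi$.
\end{enumerate}

A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. The group ring of such a group has a skew field of fractions $\mathcal K$.

\begin{lemma}\label{lem:rho}
Let $X$ be the exterior of a genus $g$ slice surface. If $\Gamma$ is PTFA and $\psi\colon G\to\Gamma$ satisfies $\psi(\mu)\neq1$, then $|\rho(\partial X,\psi)|\leq 2g$.
\end{lemma}

\begin{proof}
For a connected finite complex with a nontrivial homomorphism to a PTFA group, $H_0(-;\mathcal K)=0$ and $\dim H_1(-;\mathcal K)\leq b_1-1$ \cite[Propositions 2.9 and 2.11]{COT}. Thus $H_0(X;\mathcal K)$, $H_0(\partial X;\mathcal K)$ and $H_1(X;\mathcal K)$ vanish, and so does $H_1(X,\partial X;\mathcal K)$. By duality $H_3(X;\mathcal K)=0$. Hence $\dim H_2(X;\mathcal K)=\chi(X)=2g$.

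This dimension bounds the absolute value of the $L^2$-signature \cite[Section 2]{Cha}. The ordinary signature is zero, so (R1) gives the result.
\end{proof}

\section{The knots $K_n$}

\subsection{Construction}\label{sec:con}

Let $T$ be the right-handed trefoil and put $R=\#^n(T\#-T)$. This is a ribbon knot, and
\[ A(R)\cong\big(\Lambda/(\Phi)\big)^{2n}. \]
Choose $x_1,\dots,x_{2n}\in\pi_R'$ representing generators of the summands. Let $\eta\subset E_R$ be a simple closed curve in the free homotopy class of
\begin{equation}\label{eq:eta}
\prod_{i=1}^{2n}\,[\,x_i,\ \mu x_i\mu^{-1}\,]\ \in\ \pi_R''.
\end{equation}
After changing crossings of $\eta$ with itself, we may assume it is unknotted in $S^3$. Choose a knot $J$ with
\begin{equation}\label{eq:J}
|\rho_0(J)|>2n+\max_{0\leq g<n}C\big(M_g(R)\big).
\end{equation}
A sum of sufficiently many copies of $T$ will do, as $\rho_0$ is additive and $\rho_0(T)=-4/3$.

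Let $V$ be the solid torus complementary to a tubular neighborhood $N(\eta)$. Glue $E_J$ to $V$ so that the meridian $m_J$ of $J$ is the zero-framed longitude of $\eta$, and the longitude of $J$ is the meridian of $\eta$. Then $V\cup E_J\cong S^3$. We define $K=K_n$ to be the image of $R\subset V$. It is an untwisted satellite of $J$ with winding number zero.

Collapsing $E_J$ to $N(\eta)$ gives a surjection $q\colon\pi_K\to\pi_R$. Its kernel is normally generated by the image of $\pi_J'$.

\begin{lemma}\label{lem:third}
The image of $\pi_J$ lies in $\pi_K''$, and $\ker q\subset\pi_K'''$.
\end{lemma}

\begin{proof}
The group $\pi_J$ is normally generated by $m_J$, which has linking number zero with $K$. So the image of $\pi_J$ lies in $\pi_K'$, and $\ker q\subset\pi_K''$. It follows that $q^{-1}(\pi_R'')=\pi_K''$. Since $q(m_J)$ is conjugate to \eqref{eq:eta}, we get $m_J\in\pi_K''$. Both claims follow.
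\end{proof}

In particular $q$ identifies $A(K)$ with $A(R)$. We lift the $x_i$ to $\pi_K'$ without changing notation. Then $m_J$ is conjugate to the product \eqref{eq:eta} modulo $\pi_K'''$.

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Zero surgery on $\eta$ turns $N(\eta)$ into a solid torus whose meridian is the longitude of $\eta$.

Now push $m_J$ into the interior of $E_J$. Its zero framing is the framing given by a boundary-parallel torus. So zero surgery on $m_J$ turns $E_J$ into the connected sum of two pieces: a solid torus with meridian $m_J$, and the meridional filling of $E_J$, which is $S^3$. The identity of $V$ therefore extends to a diffeomorphism
\[ \big(S^3_0(\eta),R\big)\cong\big(S^3_0(m_J),K\big). \]

Attach a zero-framed 2-handle to $B^4$ along $\eta$. Use this diffeomorphism to attach, upside down, the 2-handle cobordism from $S^3$ to $S^3_0(m_J)$. Call the result $W$, so that $\partial W=S^3$. A ribbon disk for $R$, extended by the product annulus in $V\times I$, is a smooth disk $D\subset W$ with boundary $K$.

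\smallskip
\emph{The manifold $W$.} The second 2-handle is attached to $S^1\times S^2$ along the surgery dual of the unknot $m_J$. This curve meets a nonseparating sphere once, so it is isotopic to $S^1\times\{\mathrm{pt}\}$ by the light bulb theorem. Hence $W$ is given by a Hopf link with one framing zero, and is a punctured sphere bundle over $S^2$.

Both pieces of $W$ are spin. A spin structure on the separating $S^1\times S^2$ is determined by its restriction to $V$. The two restrictions come from the two embeddings of $V$ in $S^3$, and they agree because these embeddings induce the same zero framing. So $W$ is spin, and $W\cong B^4\#(S^2\times S^2)$.

\smallskip
\emph{The disk $D$.} Linking number defines a homomorphism to $\Z$ on the first homology of the ribbon disk exterior and of $(V\setminus R)\times I$. It vanishes on $N(\eta)$ and on $\partial V\times I$, so it extends by zero over the rest of $W\setminus D$. It takes the value $1$ on a meridian of $D$. Hence every closed surface in $W$ has algebraic intersection zero with $D$, and $[D]=0$ in $H_2(W,\partial W;\Z)$.

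Finally, the exterior of $D$ is built from $E_K\times I$ by attaching two 2-handles and then an upside-down ribbon disk exterior. No handle of index less than two is used, so $\pi_K$ surjects onto its fundamental group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Feller and Lewark \cite{FL} prove that a knot has a genus $n$ slice surface with group $\Z$ if and only if it can be changed into a knot with trivial Alexander polynomial by $n$ positive and $n$ negative crossing changes. They also prove that this condition depends only on the integral Blanchfield pairing.

The knot $R$ is unknotted by $n$ crossing changes of each sign. A winding number zero satellite has the same Blanchfield pairing as its pattern, so $K$ satisfies the condition as well.
\end{proof}

\section{Heisenberg representations}

Let $\omega=e^{\pi i/3}$, and identify $\Lambda/(\Phi)$ with the field $k=\Q(\omega)$ by $t\mapsto\omega$. The formula
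\[ \langle z,z'\rangle=\operatorname{Im}(\bar z z')/\sqrt3 \]
defines an alternating $\Q$-bilinear form $k\times k\to\Q$. It is invariant under multiplication by $\omega$, and
\begin{equation}\label{eq:pos}
2\langle z,\omega z\rangle=|z|^2.
\end{equation}

Let $\mathcal H=k\times\Q$ be the Heisenberg group, with product
\[ (z,s)(z',s')=(z+z',\ s+s'+\langle z,z'\rangle). \]
The commutator of $(z,s)$ and $(z',s')$ is $(0,2\langle z,z'\rangle)$. Put
\[ \Gamma=\mathcal H\rtimes\langle t\rangle,\qquad \overline\Gamma=k\rtimes\langle t\rangle, \]
where $t$ has infinite order and acts by $(z,s)\mapsto(\omega z,s)$. The group $\Gamma$ is PTFA with $\Gamma'''=1$, and it is a central extension of $\overline\Gamma$ by $\Q$.

\begin{prop}\label{prop:lift}
Let $G$ be the group of a slice surface of any genus. Every homomorphism $\varphi\colon G\to\overline\Gamma$ with $\varphi(\mu)=t$ lifts to $\Gamma$.
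\end{prop}

\begin{proof}
Let $e\in H^2(\overline\Gamma;\Q)$ classify the extension. We must show $\varphi^*e=0$. The group $H^2(G;\Q)$ injects into $H^2(X;\Q)$. By Section \ref{sec:ext}, it therefore suffices to show that $\varphi^*e$ vanishes on each torus $a\times S^1$.

Up to conjugacy, the image in $G$ of the fundamental group of this torus is an abelian subgroup containing $\mu$. Since $\omega\neq1$, the centralizer of $t$ in $\overline\Gamma$ is $\langle t\rangle$. Thus the restriction of $\varphi$ to the torus factors through $\Z$, and $H^2(\Z;\Q)=0$.
\end{proof}

We now return to $K=K_n$. For a slice surface $F$, let $B\subset A(F)$ be the image of $A(K)$. It is annihilated by $\Phi$, so it is a vector space over $k$.

\begin{prop}\label{prop:survive}
If $B\not\subset\Phi A(F)$, then there is a homomorphism $\psi\colon G\to\Gamma$ with $\psi(\mu)\neq1$ and $\psi(m_J)\neq1$.
\end{prop}

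\begin{proof}
The quotient $A(F)/\Phi A(F)$ is a $k$-vector space in which $B$ has nonzero image. Choose a $\Lambda$-linear map $f\colon A(F)\to k$ that is nonzero on $B$. The numbers $z_i=f(x_i)$ are not all zero.

Since $G=G'\rtimes\langle\mu\rangle$, the map $f$ defines a homomorphism $\varphi\colon G\to\overline\Gamma$ with $\varphi(\mu)=t$. Let $\psi$ be a lift, which exists by Proposition \ref{prop:lift}. Then $\psi(x_i)$ and $\psi(\mu x_i\mu^{-1})$ lie in $\mathcal H$, with first coordinates $z_i$ and $\omega z_i$.

Now $\psi$ kills $\pi_K'''$, and $m_J$ is conjugate to \eqref{eq:eta} modulo this subgroup. By \eqref{eq:pos},
\[ \psi(m_J)=\Big(0,\ \sum_{i=1}^{2n}2\langle z_i,\omega z_i\rangle\Big)=\Big(0,\ \sum_{i=1}^{2n}|z_i|^2\Big)\neq1.\qedhere \]
\end{proof}

\section{The genus bound}

Throughout this section $F$ is a slice surface of genus $g$ for $K=K_n$. We begin with the signature obstruction.

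\begin{prop}\label{prop:die}
Suppose $g<n$. Let $\Pi$ be a PTFA group with $\Pi'''=1$, and let $\psi\colon G\to\Pi$ satisfy $\psi(\mu)\neq1$. Then $\psi(m_J)=1$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem:third}, the image of $\pi_J$ lies in the abelian group $\Pi''$. It is therefore infinite cyclic, generated by $\psi(m_J)$, and $\psi$ kills the longitude of $J$.

We use the standard cobordism for an infection; compare \cite{COT2,CHL}. Form $Z$ from $M_g(R)\times I$ and $M_0(J)\times I$ by identifying $N(\eta)\times\{1\}$ with the surgery solid torus in $M_0(J)\times\{1\}$. Then $Z$ is a cobordism from $M_g(R)\sqcup M_0(J)$ to $M_g(K)$. Its fundamental group is the quotient of $\pi_1(M_g(K))$ by the longitude of $J$. So $\psi$ extends over $Z$.

The core of the common solid torus is $m_J$. The solid torus has vanishing homology with $\mathcal K$ coefficients, because $\psi(m_J)\neq1$. Its ordinary first homology injects into $H_1(M_0(J);\Q)$. By Mayer--Vietoris, both $H_2(Z;\mathcal K)$ and $H_2(Z;\Q)$ come from $\partial Z$, so both signatures of $Z$ vanish. Properties (R1) and (R2) give
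\[ \big|\rho(M_g(K),\psi)-\rho(M_g(R),\psi)\big|=|\rho_0(J)|. \]
Lemma \ref{lem:rho} and (R3) now imply $|\rho_0(J)|\leq 2g+C(M_g(R))$, contradicting \eqref{eq:J}.
\end{proof}

Next we estimate how much of the Alexander module survives. Let $\Lambda_\Phi$ be the localization of $\Lambda$ at the prime $(\Phi)$. This is a discrete valuation ring, preserved by $t\mapsto t^{-1}$, in which $t-1$ is a unit. Write $A_\Phi=A(F)\otimes\Lambda_\Phi$ for the $\Phi$-primary part of $A(F)$. It contains $B$.

\begin{lemma}\label{lem:half}
$\dim_k B\geq n-g$.
\end{lemma}

\begin{proof}
All homology in this proof has $\Lambda_\Phi$ coefficients. Since $t-1$ is a unit, $F\times S^1$ and its boundary are acyclic. Thus $H_1(\partial X)=A(K)$, and all homology of $\partial X$ is torsion. The Euler characteristic count in Lemma \ref{lem:rho}, applied to the abelianization of $G$, shows that $H_2(X)$ has rank $2g$.

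Let $N$ be the kernel of $A(K)\to B$, so that $\dim_kN=2n-\dim_kB$. It is the image of $H_2(X,\partial X)\to H_1(\partial X)$. Up to the involution, duality identifies this map with the restriction $H^2(X)\to H^2(\partial X)$. By the universal coefficient theorem,
\[ H^2(X)\cong\Lambda_\Phi^{2g}\oplus\operatorname{Ext}^1(A_\Phi,\Lambda_\Phi),\qquad H^2(\partial X)\cong\operatorname{Ext}^1(A(K),\Lambda_\Phi). \]
On the Ext summand the restriction factors through $\operatorname{Ext}^1(B,\Lambda_\Phi)$, whose dimension over $k$ is $\dim_kB$. The image of the free summand has dimension at most $2g$. Hence
\[ 2n-\dim_kB\leq\dim_kB+2g.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We may assume $g<n$. Propositions \ref{prop:survive} and \ref{prop:die} give $B\subset\Phi A(F)$. Therefore
\[ B\subset \Phi A_\Phi\cap\ker(\Phi\colon A_\Phi\to A_\Phi). \]
A summand $\Lambda/(\Phi^j)$ contributes nothing to this intersection if $j=1$, and one copy of $k$ if $j\geq2$. So $\dim_kB\leq\nu(F)$, and Lemma \ref{lem:half} finishes the proof.
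\end{proof}

For disks, a larger quotient of $G$ removes the dependence on $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Suppose $g=0$, and let $\widetilde X$ be the infinite cyclic cover of $X$. Let $P$ be the largest torsion-free quotient of $G'$ that is nilpotent of class at most two. The quotient $\Pi=P\rtimes\langle\mu\rangle$ of $G$ is PTFA, with $\Pi'''=1$.

Stallings' five-term sequence \cite{St} gives an exact sequence of $\Lambda$-modules
\[ H_2(\widetilde X;\Q)\longrightarrow \textstyle\bigwedge^2_\Q A(F)\longrightarrow P'\otimes\Q\longrightarrow0, \]
in which $x\wedge y$ maps to the class of $[x,y]$. Since $H_2(X;\Q)=0$, the map $t-1$ is surjective on $H_2(\widetilde X;\Q)$. It is therefore bijective on the image of that module in the finite-dimensional space $\bigwedge^2_\Q A(F)$. So this image contains no nonzero $t$-invariant element.

The element $\beta=\sum_i x_i\wedge tx_i\in\bigwedge^2_\Q B$ is $t$-invariant, because $t^2=t-1$ on $B$. By Lemma \ref{lem:half} there is a nonzero $k$-linear map $f\colon B\to k$. The alternating form $2\langle f(\cdot),f(\cdot)\rangle$ takes the value $\sum_i|f(x_i)|^2>0$ on $\beta$. Hence $\beta\neq0$, and $\beta$ has nonzero image in $P'\otimes\Q$.

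That image is the class of \eqref{eq:eta}. So $m_J$ is nontrivial in $\Pi$, contradicting Proposition \ref{prop:die}.
\end{proof}

\section{Applications}

\subsection{Homotopy-ribbon surfaces}

\begin{proof}[Proof of Corollary \ref{cor:hr}]
Parts (1) and (4) of Theorem \ref{thm:main} give $\sn(K_n)=1$. If $F$ is homotopy-ribbon then $A(F)=B$, so $\nu(F)=0$, and (2) gives $g(F)\geq n$. The surface in (3) is homotopy-ribbon and has genus $n$.
\end{proof}

The disk in Theorem \ref{thm:main}(1) also satisfies the surjectivity condition on fundamental groups. The gap therefore persists if that condition is imposed on both sides of the comparison.

\subsection{Local maxima}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Suppose the radial function has $m$ interior local maxima on $F$. Then $X$ is obtained from $E_K\times I$ by attaching $m$ 1-handles and some handles of higher index. So $A(F)/B\cong H_1(X,E_K;\Lambda)$ is generated by $m$ elements.

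Since $\Phi B=0$, this module surjects onto $A_\Phi/\ker\Phi$, which needs $\nu(F)$ generators. Hence $m\geq\nu(F)\geq n-g(F)$.
\end{proof}

\subsection{Arbitrary surfaces}

\begin{proof}[Proof of Corollary \ref{cor:alt}]
If the sequence $\gtop(K_n)$ is unbounded, Corollary \ref{cor:hr} gives (a). If it is bounded, the same corollary gives (b).
\end{proof}

Our argument does not decide between the two cases, and we end by asking:

\begin{ques}
Is $\gtop(K_n)$ unbounded?
\end{ques}

\end{document}
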